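# Hedging with minimum local expected shortfall: exact solution, sharp Gamma bounds and bounded transaction costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the local hedging problem that Pochart and Bouchaud treated by simulation, with transaction costs included exactly. The optimal hedge is the slope of a chord of the option value. For a loss threshold $\Delta$, its frictionless Gamma is at most $1/\Delta$ for every convex criterion and every law of additive returns. For the expected shortfall and symmetric returns it is at most $1/(4\Delta)$. Both constants are sharp. With fees and Student-type tails of exponent $\alpha$, the expected total cost of the optimal strategy is bounded uniformly in the number $N$ of dates. The leading term of the bound, $\alpha/(4\Delta)$ times the variance of the price, is sharp within a factor two. We also find the high-frequency limit of the cost for general criteria. In the additive Student model, any rule that depends on the price alone either misses the minimal risk by a fixed factor or pays costs of order $\sqrt N$.

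## 1 Introduction

In the model of Black and Scholes [1] an option can be replicated, so the choice of a risk criterion plays no role. Discrete trading, fat tails and fees each destroy this property. The writer must then decide which losses matter, and the hedge depends on that decision. One may minimize the variance [2], a higher moment [3] or the terminal shortfall [4].

Pochart and Bouchaud [5], extending the hedged Monte-Carlo method [6], proposed to minimize at each date the expected loss beyond a threshold. They expand the hedge on basis functions and optimize by gradient descent. Their simulations suggest that hedging large losses lowers the Gamma, as also found in [2, 3], and that the method compares well with Leland's [7] when there are fees. These findings are not proved. Moreover, their treatment of fees takes the hedge to be a function of the price alone and replaces the traded amount by a first-order approximation.

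Related local problems have been studied for piecewise linear criteria [8, 9], for the quadratic criterion with fees [10], and for smooth or asymmetric criteria in the continuous-time limit [11, 12]. Neural networks now handle general criteria and frictions numerically [13, 14]. For small fees in diffusion models, terminal criteria lead to no-trade bands [15, 16]. The closest work on costs is by Cai and Fukasawa [17]. They show that a band of width proportional to the fee, placed around a Leland delta, has a finite limiting cost, the volatility adjustment being a free parameter. We know of no bound on the Gamma or on the costs of the optimal hedge in the problem of [5].

This paper supplies such bounds. Its main results are Theorems 4 and 5: under fat tails the exact local optimum creates its own no-trade band, and the tail exponent determines what it pays. Proposition 1 shows that the class of rules used in [5] and [7] cannot match this. Section 2 solves the one-step problem, Section 3 treats the Gamma, and Section 4 treats transaction costs. All results are analytical.

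## 2 Description of the method

### 2.1 Notations

Prices are discounted. The dates are $t_k=k\tau$, with $T=N\tau$. The price is $x_k$, and $y_k=x_{k+1}-x_k$. The writer holds $\phi_k$ shares after date $k$, pays $\kappa_k$ per share traded, and values the option by a *mark* $C_k(x)$. In [5], $\kappa_k=\beta x_k$. Brackets $\langle\cdot\rangle$ denote objective averages, conditional on the past when they concern one step. We write $\operatorname{osc}f=\sup f-\inf f$.

At a fixed date put $x=x_k$, $y=y_k$, $C=C_{k+1}$, $\kappa=\kappa_k$ and $\psi=\phi_{k-1}$. As in the hedging step of [5], the current mark is replaced by $C(x)$. The local risk is then

$$
\mathcal R(\phi)=\big\langle U\big(L(\phi,y)+\kappa|\phi-\psi|\big)\big\rangle,\qquad L(\phi,y)=C(x+y)-C(x)-\phi y. \tag{1}
$$

A *criterion* $U$ is a convex function that vanishes on $(-\infty,\Delta]$ and is positive beyond. Here $\Delta>0$ is the $-\Delta_0$ of [5]. The expected shortfall is $U(z)=(z-\Delta)_+$.

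A mark is of *call type* if it is convex, not affine, and has slopes in $[0,1]$. Any other convex Lipschitz mark that is not affine reduces to this case by adding a linear function and rescaling.

Suppose that the slopes of $C$ lie in a closed interval $I$ of length $\omega$, that $\psi\in I$, and that $\kappa\omega<\Delta$. Then nothing is lost by taking $\phi\in I$. Indeed, moving $\phi$ from outside to the nearest end of $I$ lowers the fee, lowers $L$ for one sign of $y$, and leaves $L\le0$ for the other. We make this restriction throughout.

### 2.2 Principles

Let $C$ be of call type and $\kappa<\Delta$. Draw the line of slope $\phi$ that passes at height $\Delta-\kappa|\phi-\psi|$ above the graph of $C$ at $x$. It lies above the graph on an interval $[x-a,x+b]$. Since $|L|\le|y|$, we have $a,b\in[\Delta-\kappa,\infty]$, and at least one of them is finite. The loss exceeds $\Delta$ on the event

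$$S=\{y<-a\}\cup\{y>b\}.$$

**Theorem 1.** *Let $y$ be integrable and without atoms. A position $\phi$ minimizes the expected shortfall (1) if and only if*

$$
\langle y\,\mathbf 1_S\rangle=\varsigma\,\kappa\,P(S), \tag{2}
$$

*with $\varsigma=\operatorname{sign}(\phi-\psi)$ if $\phi\ne\psi$, and with some $\varsigma\in[-1,1]$ if $\phi=\psi$. When $a$ and $b$ are finite, $\phi=[C(x+b)-C(x-a)]/(a+b)$.*

*Proof.* The loss is convex in $y$ and is below $\Delta$ at $y=0$, so it equals $\Delta$ at two points at most. The subgradients of the convex function $\mathcal R$ are therefore exactly the numbers $-\langle(y-\varsigma\kappa)\mathbf 1_S\rangle$. Its minimum on $[0,1]$ is its minimum on $\mathbb R$. The last formula says that the line is a chord. ∎

Thus the writer does not trade while the mean price in the shortfall scenarios lies within the bid-ask spread. The argument is of the kind familiar from quantile regression and from $L^1$ approximation [18, 19].

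## 3 Analytical results

### 3.1 Implementation issues

The expression $-\langle(y-\varsigma\kappa)\mathbf 1_S\rangle$ is also a subgradient when there are atoms, and in particular for a Monte-Carlo sample. Suppose that $y=s(x)\xi$. Sort $M$ draws of $\xi$ once and store their partial sums. The event $S$ consists of an initial and a final segment of the list, so a subgradient costs $O(\log M)$ evaluations of $C$.

Bisection then locates a minimizer of the sample risk within $2^{-n}$ in $O(n\log M)$ evaluations per state. The hedge needs no basis functions, and the fee is not approximated.

### 3.2 Symmetric returns and the Black-Scholes case

In the rest of Section 3, $\kappa=0$. For a mark of call type and $r>0$, put

$$
u(r)=\frac{C(x+r)-C(x)-\Delta}{r},\qquad v(r)=\frac{C(x)-C(x-r)+\Delta}{r}.
$$

By convexity, $u$ increases strictly from $-\infty$ to $C'(+\infty)$, and $v$ decreases strictly from $+\infty$ to $C'(-\infty)$. They meet at a single point $r=b$, with a common value $\theta(x)$:

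$$
C(x+b)+C(x-b)-2C(x)=2\Delta,\qquad \theta(x)=\frac{C(x+b)-C(x-b)}{2b}. \tag{3}
$$

For every $r$, $\theta$ lies between $u(r)$ and $v(r)$. Also $b\ge2\Delta$, because $u\le1-\Delta/r$ and $v\ge\Delta/r$.

**Theorem 2.**

*(i) The hedge (3) minimizes the expected shortfall for every integrable symmetric law of $y$.*

*(ii) If $\tilde\theta$ corresponds to another call-type mark $\tilde C$ and threshold $\tilde\Delta$, then*

$$|\tilde\theta-\theta|\le\frac{\operatorname{osc}(\tilde C-C)+|\tilde\Delta-\Delta|}{2\Delta}.$$

*(iii) The function $\theta$ is nondecreasing and Lipschitz, with $\theta'\le1/(4\Delta)$. The constant is attained.*

*Proof.* (i) The excesses of $L$ over $\Delta$ at $y=r$ and $y=-r$ are $r(u(r)-\phi)$ and $r(\phi-v(r))$. Their positive parts add up to at least $r(u(r)-v(r))_+$. At $\phi=\theta$ the two excesses have the same sign, so equality holds for all $r$.

(ii) Both $\tilde u(b)$ and $\tilde v(b)$ are within the stated distance of $\theta$, and $\tilde\theta$ lies between them.

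(iii) By (ii) and mollification we may take $C$ smooth. Put $p_\pm=C'(x\pm b)$ and $p_0=C'(x)$. Convexity gives $p_+-\theta\ge\Delta/b$ and $\theta-p_-\ge\Delta/b$. Differentiating $u(b)=\theta=v(b)$ in $x$ gives

$$b\theta'=p_+-p_0+(p_+-\theta)b'=p_0-p_--(\theta-p_-)b'.$$

Eliminating $b'$, we obtain

$$
b\,\theta'=\frac{(\theta-p_-)(p_+-p_0)+(p_+-\theta)(p_0-p_-)}{p_+-p_-}. \tag{4}
$$

The right side is a weighted mean of $\theta-p_-$ and $p_+-\theta$, and the smaller of these is at least $\Delta/b$. Hence

$$0\le\theta'\le(\theta-p_-)(p_+-\theta)/\Delta\le1/(4\Delta).$$

For $C(x)=(x-K)_+$ and $x\le K$, (3) gives $\theta=\Delta/(2\Delta+K-x)$. Its slope at $K$ is $1/(4\Delta)$. ∎

For given marks, centred Gaussian and Student returns therefore lead to the same hedge, whatever the volatility. The flattening is caused by the threshold.

It was expected in [5] that the optimal hedge would be close to the Black-Scholes delta in a Gaussian market. At fixed $\Delta$ it does not converge to that delta as $N\to\infty$, since the Black-Scholes Gamma is unbounded near expiry.

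### 3.3 General fat-tailed dynamics

We now drop symmetry and the convexity of the mark, and allow any criterion.

**Theorem 3.** *Let the slopes of $C$ lie in an interval $I$ of length $\omega$. Let $y=s(x)\xi$, where $s>0$ is continuously differentiable and $\langle U(c|\xi|)\rangle<\infty$ for all $c$. Let $\theta(x)$ be the smallest minimizer of (1) in $I$. Then $\theta$ is locally Lipschitz, and*

$$
|\theta'|\le\frac{\omega^2}{\Delta}+\omega\frac{|s'|}{s}. \tag{5}
$$

*Replacing $C$ by a mark $\tilde C$ with slopes in $I$ moves $\theta$ by at most $\omega\operatorname{osc}(\tilde C-C)/\Delta$.*

*Proof.* Compare $(x,C)$ with $(\tilde x,\tilde C)$. Write $s=s(x)$, $\tilde s=s(\tilde x)$ and $\eta=\omega|\tilde x-x|+\operatorname{osc}(\tilde C-C)$. For $\phi\in I$ and the same $\xi$, the losses satisfy

$$|\tilde L(\phi)-L(\phi)|\le\eta+\omega|\tilde s-s||\xi|.$$

Define $d$ by $\tilde s\,d=\omega\eta\max(s,\tilde s)/\Delta+\omega|\tilde s-s|$. We claim that $\tilde\theta\le\theta+d$, and may assume that $\theta+d\in I$ and $d>0$.

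If $\omega\max(s,\tilde s)|\xi|<\Delta$, both $L(\theta)$ and $\tilde L(\theta+d)$ are below $\Delta$, where $U'=0$. Otherwise $\tilde s\,d\,|\xi|\ge|\tilde L(\theta)-L(\theta)|$. Then $\tilde L(\theta+d)\le L(\theta)$ for $\xi>0$, and the reverse inequality holds for $\xi<0$. In all cases

$$-\xi\,U'(\tilde L(\theta+d))\ge-\xi\,U'(L(\theta)),$$

where we take the left derivative of $U$ for $\xi>0$ and the right derivative for $\xi<0$.

Up to the factors $\tilde s$ and $s$, the averages of the two sides are the right derivatives of the two risks. The second is nonnegative, so the first is too, which proves the claim. Exchanging the two problems gives both assertions. ∎

For a call, (5) reads $1/\Delta$ with additive returns and $1/\Delta+1/x$ with multiplicative returns. It does not depend on the maturity, on $N$ or on the law of $\xi$.

To see that $1/\Delta$ is sharp, take the expected shortfall and $C=(x-K)_+$. Let $y=B>\Delta$ with probability $1-\epsilon$, and $y=-B'$ otherwise. Choose $B'>\Delta B/(B-\Delta)$ and $\epsilon B'<(1-\epsilon)B$. For $x$ just below $K$ the unique optimum is $(x+B-K-\Delta)/B$. Its slope tends to $1/\Delta$ as $B\downarrow\Delta$.

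With a drift, the marks generated by [5] need not be convex, but the bound carries through the whole pricing recursion.

**Corollary 1.** *In Theorem 3 let the $y_k$ be i.i.d. with mean $m$, where $2N|m|<\Delta$. Let the pay-off have slopes in $[0,1]$, and set $C_k(x)=\langle C_{k+1}(x+y)\rangle-m\theta_k(x)$. Then $|\theta_k'|\le\Delta/(\Delta-2N|m|)^2$ at every date.*

*Proof.* By (5), the slopes of $C_k$ lie in an interval of length $\omega_k=\omega_{k+1}+2|m|\omega_{k+1}^2/\Delta$, with $\omega_N=1$. Hence $1/\omega_k\ge1/\omega_{k+1}-2|m|/\Delta$, and $\omega_k\le\Delta/(\Delta-2N|m|)$. Apply (5) again. ∎

## 4 Application to transaction costs

In this section the marks are given deterministic functions, and $\phi_{-1}\in[0,1]$. Write $\gamma_k=\kappa_k|\phi_k-\phi_{k-1}|$, and let $\mathcal F=\sum_{k<N}\gamma_k$ be the total fee. For a martingale price, the premium that makes the mean final wealth zero is the mean pay-off plus $\langle\mathcal F\rangle$.

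Let $\mu_k$ be the conditional mean of $y_k$, and put

$$
Q=\sum_k\langle y_k^2\rangle,\qquad D=\sum_k\langle|\mu_k|\rangle,\qquad V=\sum_{k=1}^{N-1}\operatorname{osc}(C_{k+1}-C_k).
$$

In the usual models these stay bounded as $N\to\infty$. For example, Black-Scholes call marks of volatility $\sigma$ satisfy $0\le-\partial_tC\le\sigma K/\sqrt{8\pi(T-t)}$, so that $V\le\sigma K\sqrt{T/2\pi}$.

We denote by $\mathcal R_k$ the local risk of the strategy under study, and by $\mathcal R_k^0$ the minimum of (1) without fees. Every strategy has $\mathcal R_k\ge\mathcal R_k^0$.

### 4.1 The cost of the optimal strategy

Assume that, given the past, $y_k-\mu_k$ has an even density $f$, nonincreasing on $(0,\infty)$, such that for a fixed $\alpha>2$

$$
rf(r)\le\alpha\bar F(r)\quad(r>0),\qquad\text{where }\bar F(r)=\int_r^\infty f. \tag{6}
$$

The density may depend on the date and on the past, so stochastic volatility is allowed. A Student law with $\nu$ degrees of freedom and any scale satisfies (6) with $\alpha=\nu$, because $r^{\nu+1}f(r)$ is increasing.

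**Theorem 4.** *Assume (6), marks of call type, $|\mu_k|\le\bar\mu$ and $\kappa_-\le\kappa_k\le\kappa_+\le\Delta/2$. Suppose that $\delta=(\kappa_--\bar\mu)/\alpha-\bar\mu$ is positive. Any strategy that minimizes the expected shortfall (1) at each date satisfies*

$$
\langle\mathcal F\rangle\le\frac{\kappa_+}{\Delta-\kappa_+}\Big(\frac{Q}{4\delta}+\frac D4+\frac V2+\Delta\Big),\qquad
\mathcal R_k\le\Big(1-\frac{\kappa_+}{\Delta-\bar\mu}\Big)^{-\alpha}\mathcal R_k^0 .
$$

*In particular, with no drift and a constant fee,*

$$
\langle\mathcal F\rangle\le\frac{\alpha Q/4+\kappa(\Delta+V/2)}{\Delta-\kappa}. \tag{7}
$$

The proof also applies to the fees paid before a stopping time, provided the hypotheses hold until then. For large $N$ it thus covers the multiplicative Student model of [5], with drift and fee $\beta x_k$, until the price leaves a compact range of positive prices on which $\beta x\le\Delta/2$.

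We use the play operator, a standard tool in the theory of truncated variation [20].

**Lemma 1.** *Let $\bar x_0=x_0$, and let $\bar x_{k+1}$ be the point of $[x_{k+1}-h,x_{k+1}+h]$ nearest to $\bar x_k$. Then $\langle\sum_k|\bar x_{k+1}-\bar x_k|\rangle\le Q/(2h)+D$.*

*Proof.* Put $e_k=x_k-\bar x_k$. Then $|e_k+y_k|=|e_{k+1}|+|\bar x_{k+1}-\bar x_k|$, and $|e_{k+1}|=h$ whenever $\bar x$ moves. Hence

$$2h|\bar x_{k+1}-\bar x_k|\le(e_k+y_k)^2-e_{k+1}^2.$$

Average, use $\langle e_ky_k\rangle\le h\langle|\mu_k|\rangle$, and sum. ∎

*Proof of Theorem 4.* Let $\theta_k$ be the hedge (3) for the mark $C_{k+1}$. Condition (6) says that $r^\alpha\bar F(r)$ is nondecreasing, so $\bar F>0$ everywhere.

*Step 1: after a purchase, $b<\infty$ and $a\ge b+2\delta$.* By (2), $\langle y\mathbf 1_S\rangle=\kappa P(S)>0$, which excludes $b=\infty$. If $a=\infty$ there is nothing more to prove. Otherwise put $a'=a+\mu_k$ and $b'=b-\mu_k$. Both are positive, since $\bar\mu<\Delta/2\le a,b$. By symmetry of $f$,

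$$0<(\kappa-\mu_k)P(S)=\int_{b'}^{a'}rf(r)\,dr.$$

In particular $a'>b'$. By (6) and the convexity of $\bar F$, the integral is at most

$$\alpha\int_{b'}^{a'}\bar F\le\alpha\,\frac{a'-b'}2\,\big(\bar F(a')+\bar F(b')\big)=\alpha\,\frac{a'-b'}2\,P(S).$$

Thus $(a-b)/2\ge(\kappa-\mu_k)/\alpha-\mu_k\ge\delta$.

*Step 2: after a purchase,*

$$
\phi_k\le\theta_k(x_k-\delta/2)+\gamma_k/(2\Delta). \tag{8}
$$

Put $\eta=\delta/2$, $\Delta'=\Delta-\gamma_k$ and $G(y)=L(\phi_k,y)$. The function $G$ is convex, with $G(0)=0$, $G(b)=\Delta'$ and $G(-b-4\eta)\le\Delta'$. Hence $G_\eta=G(-\eta)$ satisfies

$$-\eta\Delta'/b\le G_\eta\le\eta\Delta'/(b+4\eta).$$

We look for $r>0$ such that

$$
G(-\eta+r)\ge G_\eta+\Delta'\ge G(-\eta-r). \tag{9}
$$

If $G_\eta>0$, take $r=b+3\eta$. Then $G(b+2\eta)\ge\Delta'(1+2\eta/b)\ge G_\eta+\Delta'$, and the second inequality is immediate.

If $G_\eta\le0$, take $r=b+\eta$. Now the first inequality is immediate. Interpolating between $-\eta$ and $-b-4\eta$ gives

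$$
G(-b-2\eta)-G_\eta\le(\Delta'-G_\eta)\frac{b+\eta}{b+3\eta}\le\Delta'\frac{(b+\eta)^2}{b(b+3\eta)}\le\Delta',
$$

because $\eta\le\Delta/2\le b$.

Now (9) says that $\min(u(r),v(r))\ge\phi_k$ at the price $x_k-\eta$ and the threshold $\Delta'$. The corresponding hedge (3) is therefore at least $\phi_k$, and Theorem 2(ii) gives (8). By the reflection $x\to-x$, $\phi\to1-\phi$, a sale ends at

$$\phi_k\ge\theta_k(x_k+\delta/2)-\gamma_k/(2\Delta).$$

*Step 3: summation.* Take $h=\delta/2$ in Lemma 1, so that $(x_j-x_k-\delta)_+\le|\bar x_j-\bar x_k|$. Consider a purchase at date $j$ and a sale at date $k$, in either order. Step 2 and Theorem 2 give

$$
\phi_j-\phi_k\le\frac{|\bar x_j-\bar x_k|}{4\Delta}+\frac{\operatorname{osc}(C_{j+1}-C_{k+1})}{2\Delta}+\frac{\gamma_j+\gamma_k}{2\Delta}.
$$

Group the trades into maximal runs of the same sign. The first run has volume at most 1. The volume of each later run is such a difference, taken at the last dates of that run and of the preceding one. These time intervals do not overlap, and each $\gamma_k$ occurs at most twice. Therefore

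$$
\frac{\mathcal F}{\kappa_+}\le\sum_k|\phi_k-\phi_{k-1}|\le1+\frac{\sum_k|\bar x_{k+1}-\bar x_k|}{4\Delta}+\frac V{2\Delta}+\frac{\mathcal F}\Delta .
$$

Solving for $\mathcal F$ and applying Lemma 1 proves the first bound.

*Step 4: the risk.* Let $L$ be the loss at a frictionless optimum, and put $\rho=1-\kappa_+/\Delta$. Trading to that position is allowed, so

$$\mathcal R_k\le\langle(L-\rho\Delta)_+\rangle=\rho\int_\Delta^\infty P(L>\rho z)\,dz.$$

For $z\ge\Delta$, write $\{L>z\}=\{y>r_+\}\cup\{y<-r_-\}$, with $r_\pm\in[\Delta,\infty]$. By convexity, $L>\rho z$ implies $y>\rho r_+$ or $y<-\rho r_-$. For finite $r\ge\Delta$,

$$\frac{\rho r\mp\mu_k}{r\mp\mu_k}\ge1-\frac{\kappa_+}{\Delta-\bar\mu}.$$

Since $r^\alpha\bar F(r)$ is nondecreasing, $P(L>\rho z)$ is at most the stated factor times $P(L>z)$. Integrating over $z$ completes the proof. ∎

### 4.2 The high-frequency limit

The leading term of (7) does not vanish with the fee. We show that this is a true feature of the optimum, and compute the limit for general criteria and asymmetric tails. The assumptions are as follows.

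* The dynamics is $y_k=\mu(x_k)\tau+\sigma(x_k)\sqrt\tau\,\xi_k$, and $\kappa_k=\varepsilon g(x_k)$. The functions $\mu,\sigma,g$ are smooth and bounded with bounded derivatives, and $\sigma,g$ are bounded away from zero.
* The $\xi_k$ are i.i.d., centred and of variance one. For large $r$, $P(\pm\xi>r)=r^{-\alpha}\ell_\pm(1/r)$, where $\ell_\pm$ are smooth at 0 and $c_\pm=\ell_\pm(0)>0$. Student laws with $\nu>2$ qualify.
* The criterion satisfies $U(z)=O(z^q)$ for some $q<\alpha$.
* The marks are $C_k=C(t_k,\cdot)$, of call type, with $C$ smooth for $t<T$. As $|x|\to\infty$, $C(t,x)-(x-K)_+$ and all its derivatives decay faster than any power, locally uniformly in $t<T$. Bachelier marks qualify, as do Black-Scholes marks extended by zero to $x\le0$.

Put $\pi(y)=\alpha c_\pm|y|^{-\alpha-1}$ for $\pm y>0$, and

$$
R(t,x,\phi,\gamma)=\int U\big(L(\phi,y)+\gamma\big)\pi(y)\,dy,\qquad \Lambda(t,x)=\frac{R_{x\phi}^2}{2R_{\phi\phi}R_\gamma}.
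$$

Here $L$ uses the mark $C(t,\cdot)$. The derivatives are taken at $\gamma=0$ and at the minimizer $\phi=\theta(t,x)$.

**Theorem 5.** *Let $\phi_k$ minimize (1) at each date, and let $\chi\ge0$ be smooth with compact support in $(0,T)\times\mathbb R$. If $\varepsilon\to0$ and $\tau/\varepsilon^2\to0$, then*

$$
\Big\langle\sum_k\chi(t_k,x_k)\gamma_k\Big\rangle\longrightarrow\Big\langle\int_0^T(\chi\Lambda\sigma^2)(t,X_t)\,dt\Big\rangle,
$$

*where $dX=\mu(X)\,dt+\sigma(X)\,dW$ and $X_0=x_0$. The limit does not involve the fee, and $\Lambda\le\alpha/(2\Delta)$ for every criterion.*

*Proof. Step 1: regularity.* Let $R^\tau=(\sigma(x)\sqrt\tau)^{-\alpha}\langle U(L+\gamma)\rangle$, computed with the mark $C(t+\tau,\cdot)$. Let $(t,x,\phi)$ range over a compact subset of $(0,T)\times\mathbb R\times(0,1)$, and let $|\gamma|\le\Delta/2$.

For $z\ge\Delta$, the equation $L+\gamma=z$ has two roots $y_-<0<y_+$, with $|y_\pm|\ge z/2$. At these roots $|L_y|\ge z/(2|y_\pm|)$. The implicit function theorem and the assumption on the marks show that the roots are smooth in the parameters, and that they and all their derivatives are $O(z)$. For small $\tau$,

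$$
R^\tau=\int_\Delta^\infty U'(z)\sum_\pm|y_\pm-\mu\tau|^{-\alpha}\,\ell_\pm\Big(\frac{\sigma\sqrt\tau}{|y_\pm-\mu\tau|}\Big)dz .
$$

Every derivative of the integrand with respect to the parameters is $O(z^{q-1-\alpha})$. So $R^\tau$ is smooth in $(\sqrt\tau,t,x,\phi,\gamma)$ down to $\tau=0$, where it equals $R$.

For the criterion $(\cdot-z)_+$ and $\gamma=0$, we have

$$R_\phi=-\int_{L>z}y\,\pi,\qquad R_\gamma=\int_{L>z}\pi=\frac1\alpha\sum_\pm|y_\pm|\pi(y_\pm).$$

The roots satisfy $\partial_\phi y=y/L_y$ and $\partial_xy=-(C'(x+y)-C'(x))/L_y$. Let $\lambda$ put mass $\pi(y_\pm)/|L_y(y_\pm)|$ at each root, and integrate this measure against $U''(dz)$. Since $U=\int(\cdot-z)_+U''(dz)$, we obtain

$$
R_{\phi\phi}=\int y^2d\lambda,\qquad R_{x\phi}=-\int y\,\big(C'(x+y)-C'(x)\big)d\lambda,\qquad R_\gamma=\frac1\alpha\int yL_y\,d\lambda. \tag{10}
$$

On the support of $\lambda$, convexity gives $yL_y\ge L\ge\Delta$. Hence $R_{\phi\phi}>0$ and $R_\gamma\ge\Delta\lambda(\mathbb R)/\alpha>0$. By Cauchy-Schwarz, $R_{x\phi}^2\le R_{\phi\phi}\lambda(\mathbb R)$. This proves $\Lambda\le\alpha/(2\Delta)$.

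For $y<0$ we have $L\le\phi|y|$, so negative moves contribute $O(\phi^{\alpha-1})$ to $R_\phi$. Thus $R_\phi<0$ near $\phi=0$, and likewise $R_\phi>0$ near $\phi=1$. It follows that on a compact neighbourhood $\mathcal N$ of the support of $\chi$, and for small $\tau$, the function $R^\tau(\cdot,0)$ has a unique interior minimizer $\theta^\tau$. It is smooth and converges to $\theta$ together with its derivatives. All estimates below are uniform on $\mathcal N$.

*Step 2: the band.* Put $e_k=\phi_k-\theta^\tau(t_k,x_k)$ and $d_k=\phi_k-\phi_{k-1}$. Optimality gives

$$R^\tau(\phi_k,0)\le R^\tau(\theta^\tau,\kappa_k)=R^\tau(\theta^\tau,0)+O(\varepsilon),$$

so $e_k=O(\sqrt\varepsilon)$ by convexity. The optimality condition is $R^\tau_\phi+\varsigma_k\kappa_kR^\tau_\gamma=0$ at $(\phi_k,\gamma_k)$, with $\varsigma_k$ as in Theorem 1. Expanding it around $(\theta^\tau,0)$ gives first $e_k=O(\varepsilon)$, and then

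$$
e_k=-\varsigma_k\varepsilon w_k+O(\varepsilon^2+\varepsilon|d_k|). \tag{11}
$$

Here $w_k=w(t_k,x_k)$, where $w=gR^\tau_\gamma/R^\tau_{\phi\phi}$ is evaluated at $(\theta^\tau,0)$.

*Step 3: trades are small.* Let $(t_k,x_k)$ be in the support of $\chi$, and put $Y_k=|y_{k-1}|+|y_{k-2}|$. We claim that, for a constant $M$,

$$
|d_k|\le M(\varepsilon^2+Y_k). \tag{12}
$$

If one of the two previous states is outside $\mathcal N$, then $Y_k$ is bounded below and (12) is trivial. Otherwise suppose $d_k\ne0$. Applying (11) at dates $k$ and $k-1$ gives

$$
\varepsilon w_k+|d_k|-O(\varepsilon^2+\varepsilon|d_k|)\le|e_k-d_k|\le\varepsilon w_{k-1}+O(\varepsilon^2+\varepsilon|d_{k-1}|+|y_{k-1}|).
$$

Since $w$ is Lipschitz and $|d_{k-1}|=O(\varepsilon+|y_{k-2}|)$, (12) follows.

Fix $\zeta>0$. For $\varepsilon\le\zeta$, (12) yields

$$d_k^2\le O(\zeta)\gamma_k+4M^2Y_k^2\mathbf 1_{Y_k>\zeta\varepsilon}.$$

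The expected sum of the last terms tends to zero, because $\langle\xi^2\rangle<\infty$ and $\varepsilon/\sqrt\tau\to\infty$.

*Step 4: a potential.* We use a quadratic corrector, as is usual for reflected bands [17]:

$$H(t,x,\phi)=\frac{\chi\,g}{2w}\,(\phi-\theta^\tau)^2.$$

By (11), the trade at date $k$ lowers $H$ by

$$\frac{\chi g}{2w}\,(d_k^2-2e_kd_k)=\chi\gamma_k\,(1+O(\varepsilon))+O(\chi d_k^2).$$

The derivatives of $H$ are bounded, and $\langle y^2\min(1,|y|)\rangle=o(\tau)$. So the conditional mean increase of $H$ between dates is

$$\tau\big(H_t+\mu H_x+\tfrac12\sigma^2H_{xx}\big)+o(\tau)=\tau\chi\Lambda\sigma^2+o(\tau).$$

For the equality we used $e_k=O(\varepsilon)$ and $\theta_x=-R_{x\phi}/R_{\phi\phi}$.

Since $H$ vanishes at times $0$ and $T$, the total decreases and increases are equal. With Step 3,

$$
(1+O(\zeta))\Big\langle\sum_k\chi\gamma_k\Big\rangle=\tau\sum_k\big\langle(\chi\Lambda\sigma^2)(t_k,x_k)\big\rangle+o(1).
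$$

The price converges in law to $X$ by the diffusion approximation theorem [21, Theorem 7.4.1]. Letting $\zeta\to0$ ends the proof. ∎

For the expected shortfall with $c_+=c_-$, the minimizer $\theta$ is given by (3). Then (10) becomes

$$
\Lambda=\frac{\alpha\,b\,\theta'^2\,(p_+-p_-)}{4(p_+-\theta)(\theta-p_-)}. \tag{13}
$$

This formula has two simple limits at fixed $(t,x)$.

*Small thresholds.* Let $\Delta\to0$ at a point where $C''>0$. The four slope differences in the numerator of (4) are all equivalent to $C''b$, so $\theta'\to C''$ and $\Lambda\to\alpha C''/2$. The cost per unit time is then $\frac12\alpha\sigma^2C''$. Leland's computation [7] for the delta hedge gives $\frac12A\sigma^2C''$, where $A=2\kappa\langle|\xi|\rangle/(\sigma\sqrt\tau)$ diverges in our regime. **The tail exponent takes the place of the Leland number.**

*Large thresholds.* As $\Delta\to\infty$, we have $b\sim2\Delta$, $p_+\to1$, $p_-\to0$, $\theta\to\frac12$ and $b\theta'\to\frac12$. Hence $\Delta\Lambda\to\alpha/8$. Take the additive driftless Student model, where $Q=\sigma^2T$. By Theorem 5 and Fatou's lemma, the lower limit of $\langle\mathcal F\rangle$ is at least $(1-o(1))\,\alpha Q/(8\Delta)$ as $\Delta\to\infty$. The constant $1/4$ in (7) therefore cannot be replaced by any number below $1/8$.

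### 4.3 Comparison with rules that depend on the price alone

The Black-Scholes rule, Leland's rule and the rules optimized in [5] all have the form $\phi_k=\Phi_k(x_k)$. No choice of the functions $\Phi_k$ can achieve both bounds of Theorem 4 when the fee is small and $N$ is large.

**Proposition 1.** *Take additive driftless Student returns, constant $\sigma$ and $\kappa$, Bachelier marks and the expected shortfall. There is $c>0$, independent of $\kappa$, such that for all large $N$ and all measurable $\Phi_k$ with values in $[0,1]$,*

$$
\sum_k\langle\mathcal R_k\rangle\ge(1+c)\sum_k\langle\mathcal R_k^0\rangle\qquad\text{or}\qquad\langle\mathcal F\rangle\ge c\,\kappa\sqrt N .
$$

*Proof.* Consider the dates with $T/3\le t_k\le2T/3$, and let $J=[x_0-1,x_0+1]$. Sums of independent symmetric unimodal variables are symmetric unimodal. So the density of $x_k$ on $J$ is at least $P(1\le x_k-x_0\le2)$, which exceeds some $c_0>0$ by the central limit theorem.

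At all dates, $\mathcal R_k^0\le\langle(|y|-\Delta)_+\rangle=O(\tau^{\alpha/2})$. At the middle dates, Step 1 above and convexity give $\mathcal R_k-\mathcal R_k^0\ge c_1\tau^{\alpha/2}(\Phi_k-\theta_k)^2$ on $J$, with $c_1>0$. If the first alternative fails, the mean of $\int_J(\Phi_k-\theta_k)^2$ over these dates is therefore $O(c)$.

Choose a smooth nonzero $\rho$ supported in $J$, with $0\le\rho\le c_0$. Since $\langle\operatorname{sign}y\rangle=0$,

$$
\langle|\phi_k-\phi_{k-1}|\rangle\ge\Big\langle\operatorname{sign}(y)\int\rho(x)\big(\Phi_k(x+y)-\Phi_{k-1}(x)\big)dx\Big\rangle=-\langle|y|\rangle\int\rho'\Phi_k+O(\tau).
$$

By (4), $-\int\rho'\theta_k=\int\rho\,\theta_k'\ge c_2>0$. For small $c$, Cauchy-Schwarz shows that the mean of $-\int\rho'\Phi_k$ over the middle dates is at least $c_2/2$. There are about $N/3$ such dates and $\langle|y|\rangle$ is of order $N^{-1/2}$. The second alternative follows, after decreasing $c$ if necessary. ∎

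In contrast, a strategy that remembers its position can bring both the excess risk and the cost to zero with the fee. Run the strategy of Theorem 4 with the inflated constant fee $\kappa'=\sqrt{\kappa_+\Delta}$, where $\kappa_+\le\Delta/4$ and $\bar\mu\le\kappa'/(2\alpha+2)$. Its true risk is at most the inflated one, and its true cost is at most $\kappa_+/\kappa'$ times the inflated one. Hence, uniformly in $N$,

$$\mathcal R_k\le\big(1+O(\sqrt{\kappa_+})\big)\mathcal R_k^0,\qquad\langle\mathcal F\rangle=O(\sqrt{\kappa_+}).$$

For additive returns, a similar guarantee holds with no symmetry and no lower bound on the tails.

**Proposition 2.** *Let the $y_k$ be i.i.d., with finite variance and the integrability of Theorem 3. Let $U$ be any criterion, and let the marks have slopes in $[0,1]$. Suppose that $\kappa_k\le\kappa_+$ and $\Delta'=\Delta-\kappa_+-h>0$. Let $\theta_k$ be the hedge of Theorem 3 for the criterion $U(\cdot+\kappa_++h)$. With $\bar x_k$ as in Lemma 1, the strategy $\phi_k=\theta_k(\bar x_k)$ satisfies*

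$$
\mathcal R_k\le\min_\phi\big\langle U(L(\phi,y)+\kappa_++2h)\big\rangle,\qquad
\langle\mathcal F\rangle\le\kappa_+\Big(1+\frac{Q/(2h)+D+V}{\Delta'}\Big).
$$

*Proof.* Moving the price between $x_k$ and $\bar x_k$ changes $L$ by at most $h$. Move to $\bar x_k$, use the optimality of $\phi_k$ there, and move back. This gives the first bound. By Theorem 3,

$$\Delta'\,|\phi_k-\phi_{k-1}|\le|\bar x_k-\bar x_{k-1}|+\operatorname{osc}(C_{k+1}-C_k)$$

for $k\ge1$. The initial trade is at most 1, and Lemma 1 gives the second bound. ∎

## 5 Conclusion

The local shortfall problem of [5] has an exact solution, and its low Gamma follows from sharp bounds that hold for all return laws. When the fee is treated exactly, fat tails create a no-trade band that keeps the total cost bounded at any trading frequency. The limiting cost is explicit and is governed by the tail exponent. Rules that depend on the price alone cannot combine bounded costs with nearly minimal local risk.

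Three questions remain open. First, the results on fees hold for any marks in the stated classes, but we have not solved for marks that include the future fees self-consistently. Second, our optimality statements concern the local risk, and we make no claim about the terminal shortfall. Third, the chord construction is one-dimensional, so hedging with several instruments will need other arguments.
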